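# Weak simulation with zero tests on one side is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak simulation is PSPACE-complete between two one-counter nets and undecidable between two one-counter automata. We settle the two cases in between. Weak simulation between a one-counter automaton and a one-counter net is effectively semilinear and PSPACE-complete in both directions, even if the updates of the net are written in binary. The main step is an exponential bound on the initial credit in one-counter energy games.

## 1. Introduction

A *one-counter automaton* (OCA) has finitely many states and transitions $(p,a,d,p')$ with $d\in\{-1,0,1\}$, some of which are marked as zero tests. A transition gives a step $(p,n)\xrightarrow{a}(p',n+d)$ if $n+d\ge0$ and, for a zero test, $n=0$. A *one-counter net* (OCN) is an OCA without zero tests. A *succinct net* has no zero tests and arbitrary integer updates, written in binary.

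A weak $\tau$-step is a finite sequence of $\tau$-steps. For $a\ne\tau$, a weak $a$-step is a sequence with label in $\tau^*a\tau^*$. *Weak simulation* $\leqq$ is the largest relation such that, whenever $c\leqq d$ and $c\xrightarrow{a}c'$, there is a weak $a$-step from $d$ to some $d'$ with $c'\leqq d'$.

### Previous results

- Hofman, Mayr and Totzke [6] proved that weak simulation between two OCNs is effectively semilinear, and hence decidable.
- Hofman, Lasota, Mayr and Totzke [5] improved this to PSPACE-completeness. The lower bound, which holds for strong simulation, is due to Srba [11].
- Between two succinct nets the problem is EXPSPACE-complete. The lower bound is due to Jančar, Osička and Sawa [8].
- Between two OCAs even strong simulation is undecidable (Jančar, Moller and Sawa [7]).
- Abdulla, Atig, Hofman, Mayr, Kumar and Totzke [1] proved that *strong* simulation of an OCA by an OCN is semilinear and decidable; see also [13] for strong simulation between the two models. Equivalently, the fixed initial credit problem for one-counter energy games is decidable. The algorithm of [1] combines two semi-decision procedures and gives neither a complexity bound nor a construction of the relation. That paper also proves undecidability if the OCA is replaced by a pushdown automaton, or if the net has two counters.

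### New results

Throughout, *exponential* means at most $2^{\mathrm{poly}}$, for a fixed polynomial in the input size.

A function $g:Q\times\mathbb N\to\mathbb N\cup\{\infty\}$ is *$(n_0,\pi)$-periodic* if, for all $q$ and $n\ge n_0$, the sequence $(g(q,n+j\pi))_{j\in\mathbb N}$ is constantly $\infty$ or is an arithmetic progression in $\mathbb N$. It is *tame* if this holds with exponential $n_0$ and $\pi$, and every finite $g(q,n)$ is at most an exponential times $n+1$.

**Theorem 1.** Let $\mathcal A$ be an OCA and $\mathcal N$ a succinct net. For states $p$ of $\mathcal A$ and $q$ of $\mathcal N$, put
$$f_1((p,q),n)=\min\{e:(p,n)\leqq(q,e)\},\qquad f_2((p,q),n)=\min\{e:(q,e)\not\leqq(p,n)\}.$$
Both functions are tame. Their values, for $n$ in binary, and suitable parameters $n_0,\pi$ are computable in polynomial space. Hence weak simulation between $\mathcal A$ and $\mathcal N$, in either direction, is effectively semilinear and PSPACE-complete.

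The last sentence follows because nets are monotone in their counter, so $f_1$ and $f_2$ determine the two relations. Hardness is inherited from [11].

To my knowledge, decidability of weak simulation was not known in either direction. The PSPACE bound also appears to be new for strong simulation between an OCA and an OCN, and for simulation between an OCN and a succinct net.

The proof uses the following theorem about the games defined in Section 2.

**Theorem 2.** In one-counter energy games with a safety or reachability objective, the minimal initial credit is tame. Its values and suitable parameters $n_0,\pi$ are computable in polynomial space.

In particular, both the fixed and the unknown initial credit problem for the one-dimensional one-counter energy games of [1] are PSPACE-complete. Hardness already holds without energy [9, 10].

**Sources of ideas.** Moving a losing and a winning position in parallel is the "vector travel" of [8]. Linear belts, and their relation to the slopes of simple cycles, come from [2, 7, 5]. Lemma 3(a) is a quantitative form of an observation in [1]. The use of $\omega$-transitions and the layer-by-layer treatment of unbounded silent moves follow [6]. The main new ingredient is the credit bound of Section 4.

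## 2. Energy games

A *game* has a set $Q$ of $m$ states, each owned by Eve or Adam and carrying a priority. A transition $(q,J,\delta,w,q')$ has an interval $J\subseteq\mathbb N$ as its guard, a counter update $\delta\in\{-1,0,1\}$, and a weight $w\in\mathbb Z\cup\{\omega\}$. Numbers are written in binary. The weight $\omega$ is allowed only at Eve's states.

A *vertex* is a pair $(q,n)$, and $n$ is its *level*. A *position* $(q,n,e)$ also has an energy $e$. The transition above is enabled if $n\in J$ and $n+\delta\ge0$, and it leads to $(q',n+\delta,e+w)$. If $w=\omega$, Eve instead chooses any new energy in $\mathbb N$.

Adam wins as soon as the energy is negative. Otherwise a stuck player loses, and infinite plays are decided by the parity condition. In a *safety game* Eve wins all infinite plays. In a *reachability game* Adam wins all infinite plays, and there are no $\omega$-transitions.

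Let $W\ge1$ bound the absolute values of the finite weights. Let $t\ge1$ exceed all finite endpoints of guards, so that the same transitions are enabled at all levels $\ge t$. We assume that there is an Adam state $\bot$ without transitions.

The *value* $f(q,n)\in\mathbb N\cup\{\infty\}$ is the least energy with which Eve wins from $(q,n)$. She also wins with any larger energy, and $f(\bot,n)=0$. Put $F_n=\{q:f(q,n)<\infty\}$.

Define
$$(\mathcal Bg)(q,n)=\max\bigl\{0,\ \operatorname{opt}\,(g(q',n+\delta)-w)\bigr\}.$$
Here opt ranges over the enabled transitions and is min for Eve and max for Adam. We use $\min\emptyset=\infty$, $\max\emptyset=0$, $\infty-w=\infty$, and $x-\omega=0$ for finite $x$. Then $f=\mathcal Bf$, and
$$\text{(safety)}\quad g\ge\mathcal Bg\ \Rightarrow\ f\le g,\qquad\qquad\text{(reachability)}\quad g\le\mathcal Bg\ \Rightarrow\ f\ge g.\tag{1}$$
In the first case Eve can maintain $e\ge g$, and in the second Adam can maintain $e<g$.

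### Joint moves

Parity games on countable arenas are uniformly positionally determined [15]. Fix positional winning strategies for both players on their winning regions. In a safety game Adam's region is an attractor, and we choose his strategy to decrease the ordinal attractor rank.

Consider a triple $(q,n,n')$ with $f(q,n)$ and $f(q,n')$ finite. Assume that either $n=n'$, or $n,n'\ge t$ and $F_{n+\delta}=F_{n'+\delta}$ for all $\delta\in\{-1,0,1\}$.

If $f(q,n)>0$, then Adam wins $(q,n,f(q,n)-1)$ and Eve wins $(q,n',f(q,n'))$. Take the transition that the owner of $q$ prescribes at the position which that player wins. Its weight is not $\omega$, since otherwise Eve could use it to win the first position too. Applying it to both positions gives
$$f(q',n+\delta)\ge f(q,n)+w,\qquad f(q',n'+\delta)\le f(q,n')+w,\tag{2}$$
and both new values are finite. We call this the *joint move* to $(q',n+\delta,n'+\delta)$.

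If $f(q,n)=0$ and $n,n'\ge1$, we use a fictitious joint move with $\delta=-1$, $w=0$ and $q'=\bot$. It also satisfies (2).

A joint move is *exact* if both inequalities in (2) are equalities. **There is no infinite sequence of exact joint moves.** After a fictitious move the levels only decrease. An infinite sequence without fictitious moves would give two infinite plays with the same states, one won by Adam and one won by Eve.

For $n=n'$ every joint move is exact. So every vertex of finite value has a *tight path* of joint moves to a vertex of value $0$. This path repeats no vertex, and each move changes $f$ by at most $W$.

In a safety game, order the vertices of value $0$ by level. Above them, order the other vertices $v$ of finite value by the attractor rank of $(v,f(v)-1)$. This gives an ordinal rank $\rho$ such that
$$\text{equality in the first inequality of (2) implies }\rho(q',n+\delta)<\rho(q,n).\tag{3}$$

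**Lemma 3.** Let $B=(2m+2)^m$.

(a) The sequence $F_n$ is periodic from level $t+2^m$ on.

(b) There are $T,P$ with $t\le T<T+P\le t+B$ such that, for all $n\ge T$, we have $F_{n+P}=F_n$ and $|f(q,n+P)-f(q,n)|\le2mBW$ for $q\in F_n$.

*Proof.* Let $n,n'\ge t$ and $c\in\mathbb N$. If $f(\cdot,n')\le f(\cdot,n)+c$, then $f(\cdot,n'+1)\le f(\cdot,n+1)+c$. Indeed, from level $n'+1$ Eve copies her winning strategy from level $n+1$, with $c$ extra units of energy. If the play reaches level $n'$, she has enough energy to win from there. Otherwise she wins as in the copied play.

In particular $F_n$ determines $F_{n+1}$ for $n\ge t$, which gives (a).

For (b), take a vertex of finite value with level in $[t,t+B]$. Within $mB$ moves its tight path reaches level $t$, level $t+B$, or value $0$. So its value is within $mBW$ of one of the $2m+1$ quantities $0$, $f(r,t)$, $f(r,t+B)$. Label the vertex by such a quantity, and give vertices of infinite value a separate label.

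Two of the $B+1$ levels, say $T$ and $T+P$, have the same labels for all states. This proves (b) for $n=T$, and the first paragraph propagates it upwards. ∎

Joint moves are therefore defined whenever $n,n'>T$ and $n\equiv n'\pmod P$. Along a sequence of them, $f(q,n)-f(q,n')$ never decreases, and it increases at each inexact move. By Lemma 3(b) it is bounded. Hence
$$\text{every such sequence eventually brings one of the two levels down to }T.\tag{4}$$

## 3. Profiles and periodicity

Put
$$K=2\,m!\,mBW,\qquad L=2K+3,\qquad C=3mL^2.$$
A *profile* is a function $h:V\times\mathbb N\to\mathbb Z$ with $|V|\le m$, together with a *step* $(\delta,w,q')$ for every triple $(q,k,k')$ with $k,k'\ge1$. The step leads to $(q',k+\delta,k'+\delta)$. We require:

- **(P1)** $|h(q,k+1)-h(q,k)|\le K$.
- **(P2)** $|\delta|\le1$, $|w|\le K$, $m!$ divides $w$, and
$$h(q',k+\delta)\ge h(q,k)+w,\qquad h(q',k'+\delta)\le h(q,k')+w.$$
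- **(P3)** No *run*, that is, no sequence of consecutive steps, is infinite.

We call $(q,k)$ the *first point* and $(q,k')$ the *second point* of the triple. If $h$ is a profile, so are $h$ plus a constant, the shift $h(\cdot,u+\cdot)$, and $-h$. For $-h$, swap the two points and negate $w$.

For $s\in[T,T+P)$, let $V=F_s$ and $M_s=\max_{q\in V}f(q,s)$. Then
$$h(q,k)=m!\,\bigl(f(q,s+kP)-M_s\bigr)\tag{5}$$
is a profile with $\max_qh(q,0)=0$. A step consists of the joint moves up to the next visit to a level congruent to $s$ modulo $P$, and its weight is $m!$ times their total weight. By (4) no triple repeats, so a step has at most $mP$ moves. Property (P3) also follows from (4). In a safety game, (3) carries over to steps.

For a profile $h$ and an integer $\lambda$, write
$$h_\lambda(q,k)=h(q,k)-\lambda k,\qquad \ell_\lambda(q)=\liminf_{k\to\infty}h_\lambda(q,k).$$
The inequalities of (P2) hold for $h_\lambda$ with $w-\lambda\delta$ in place of $w$. For $|\lambda|\le K$ we have $|w-\lambda\delta|<L$.

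Let $(\Delta,w)$ be the sum of at most $m$ steps, and let $x=w-\lambda\Delta$. If $\Delta\ne0$, then $\Delta$ divides $x$. Therefore
$$x\text{ and }x-\Delta\text{ do not have strictly opposite signs, and }x\ne0\text{ implies }|x|\ge|\Delta|.\tag{6}$$

**Lemma 4.** Let $h$ be a profile, $|\lambda|\le K$, $X=h_\lambda$, $Y=h_{\lambda+1}$ and $D\ge1$. Suppose that $k<k'$ and $Y(q,k)-Y(q,k')\ge D+mL$. Call $(r,j,j')$ *good* if
$$j<j',\qquad X(r,j)\ge X(q,k)-mL,\qquad X(r,j')\le X(q,k')+mL.$$
Then some good triple satisfies one of the following:

(a) $X(r,j)-X(r,j')\ge D$;

(b) $j=0$;

(c) $\ell_\lambda(r)\le X(q,k')+mL$.

*Proof.* Suppose not. Since (c) fails, there are finitely many good triples. Since (b) fails, each has a step.

Give each triple $(r,j,j')$ with $j<j'$ the score
$$\bigl(X(r,j),\ Y(r,j),\ -X(r,j'),\ -Y(r,j')\bigr).$$
Order triples with the same state by comparing scores componentwise. The score determines $j$ and $j'$, because $X-Y$ is the level.

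Let $z_0$ be a maximal triple above $(q,k,k')$. Let $z_{l+1}$ be a maximal triple above the successor of $z_l$. By induction, $z_l$ satisfies the conditions for being good with $lL$ in place of $mL$, so $z_0,\dots,z_m$ exist and are good. In each of them, $Y$ at the first point exceeds $Y$ at the second by at least $D+mL$.

Two of them have the same state, say $z_\alpha=(r,i,i')$ and $z_\beta=(r,j,j')$ with $\alpha<\beta$. Let $(\Delta,w)$ be the sum of the intervening steps, and put $x=w-\lambda\Delta$ and $y=x-\Delta$. Then $|x|\le mL$, and
$$\operatorname{score}(z_\beta)\ge\operatorname{score}(z_\alpha)+(x,y,-x,-y).$$
By (6) there are three cases.

*Case $x=y=0$.* Maximality gives $z_\alpha=z_\beta$. All the intermediate inequalities are then equalities, so each $z_{l+1}$ with $\alpha\le l<\beta$ is the successor of $z_l$. This cyclic run contradicts (P3).

*Case $x,y\ge0$, not both zero.* If $j<i'$, then $(r,j,i')$ is strictly above $z_\alpha$. So $j\ge i'$, and
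$$X(r,j)\ge Y(r,i)+i'\ge X(r,i')+D+mL\ge X(r,j')+D.$$
Thus $z_\beta$ satisfies (a), a contradiction.

*Case $x,y\le0$, not both zero.* If $i<j'$, then $(r,i,j')$ is strictly above $z_\alpha$. So $j'\le i$, and
$$X(r,j')\le Y(r,i')+i\le X(r,i)-D-mL\le X(r,j)-D.$$
Again $z_\beta$ satisfies (a). ∎

**Lemma 5.** Let $h$ be a profile with $h(\cdot,0)\le0$.

(i) For $-K\le\lambda\le K+1$: if $h_{\lambda-1}(q,k)>C$, then $h_\lambda(q,k')>h_\lambda(q,k)-C$ for all $k'\ge k$.

(ii) For $|\lambda|\le K$: if $\ell_\lambda(q)<\infty$, then $h_\lambda(q,k)\le C$ for all $k$.

*Proof.* Since $h_{-K}$ is nondecreasing, (i) holds for $\lambda=-K$ with constant $1$ in place of $C$. Assume that (i) holds for some $\lambda\le K$ with constant $D$. We prove (ii) for $\lambda$ with constant $D+mL$, and (i) for $\lambda+1$ with constant $D+2mL$. This suffices, as $1+2mL(2K+1)\le C$.

Write $X=h_\lambda$. Since $h_{\lambda-1}\ge X$,
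$$X(r,k)>D\ \Longrightarrow\ X(r,k')>X(r,k)-D\quad\text{for all }k'\ge k.\tag{7}$$

*Proof of (ii).* Let $I=\{r:\ell_\lambda(r)<\infty\}$ and $\beta_r=\sup_kX(r,k)$. If $r\in I$ and $\beta_r>D$, then (7) shows that $\beta_r$ and $\ell_\lambda(r)$ are both finite.

Suppose that some $r\in I$ has $\beta_r>D+mL$. Then there is $\theta\in\{D+L,\dots,D+mL\}$ such that no $\beta_r$ with $r\in I$ lies in $(\theta-L,\theta]$. Let $I'=\{r\in I:\beta_r>\theta\}$, and choose $r\in I'$ maximizing $\beta_r-\ell_\lambda(r)$.

Start a run at $(r,k,k')$ with $X(r,k)=\beta_r$ and $X(r,k')=\ell_\lambda(r)$. Choose $k'-k$ so large that, at all levels $\ge k'-k$,

- $X(u,\cdot)\ge\ell_\lambda(u)$ for $u\in I'$, and
- $X(u,\cdot)>\max_{v\in I'}\beta_v+L$ for $u\notin I$.

We claim that the current state $u$ always lies in $I'$, and that the two points have $X$-values $\beta_u$ and $\ell_\lambda(u)$. After a step, the upper bound on the second point puts the new state in $I$. The lower bound on the first point then puts it in $I'$. The difference of the two values has not decreased, so its maximality forces both claimed equalities.

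Since $\beta_u>0\ge X(u,0)$, the run never reaches level $0$. This contradicts (P3).

*Proof of (i) for $\lambda+1$.* Suppose that $h_{\lambda+1}(q,k)-h_{\lambda+1}(q,k')\ge D+mL$ for some $k'>k$. Apply Lemma 4. In case (a), $X(r,j)\le D$ by (7). In case (b), $X(r,j)\le0$. In case (c), $X(r,j)\le D+mL$ by (ii). Hence $X(q,k)\le D+2mL$. ∎

For the profile (5), let $\chi(q)$ be the least integer $\lambda$ with $\ell_\lambda(q)<\infty$. By (P1), $|\chi(q)|\le K$. Since $h_{\chi(q)-1}(q,k)\to\infty$, part (i) shows that $h_{\chi(q)}(q,\cdot)$ is bounded below. Applying (ii) to $h$ and to $-h-m!M_s$ gives
$$-m!M_s-C\le h_{\chi(q)}(q,k)\le C\qquad\text{for all }k.\tag{8}$$
In particular, $\ell_\lambda(q)$ is finite only for $\lambda=\chi(q)$.

**Proposition 6.** In every game, $f$ is periodic. If $M=\max_sM_s$ is exponential, then $f$ is tame.

*Proof.* Put $B_1=M+C+K(T+P)$. By (8), for $n\ge T$ and $q\in F_n$,
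$$|f(q,n)-\gamma(q,n)\,n|\le B_1.$$
Here the slope $\gamma(q,n)$ is a multiple of $1/(m!P)$, has absolute value at most $K$, and depends only on $q$ and $n\bmod P$. Below level $T$, tight paths bound the finite values by $M+mTW$.

Call $f(q,n)-\gamma(q,n)n$ the *offset* of $(q,n)$. Within one residue class modulo $P$, there are at most $(2B_1m!P+1)^m$ vectors of offsets. So there are two levels $n_0<n_0+\pi$ with $P\mid\pi$ and the same offsets, where $n_0>T+m!P(2B_1+W+K)$. They can be chosen exponential if $M$ is.

We claim that $(q,n)$ and $(q,n+\pi)$ have equal offsets for all $n\ge n_0$ and $q\in F_n$. Otherwise perform joint moves on these two vertices, taking the one with the larger offset as the first. By (4), the lower level eventually reaches $n_0$.

Until then the slope does not change. Indeed, suppose a move changes it from $\gamma$ to $\gamma'$, and let $j\ge n_0$ be the new level of the first vertex. The first inequality of (2) gives $(\gamma-\gamma')j\le2B_1+W+K$, so $\gamma'\ge\gamma$. The second inequality gives $\gamma'\le\gamma$ in the same way.

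The difference of the offsets therefore stays positive. This contradicts the choice of $n_0$ and $\pi$. ∎

## 4. The credit bound for safety games

**Proposition 7.** In a safety game, $M$ is exponential.

Fix $s$ and the profile $h$ of (5). If $M_s$ is very large, a wide gap separates the highest values at level $0$ from the others. We show that the states above the gap stay close to straight lines over a long range of levels. We then find a point of least rank $\rho$ from which a run leads to a point of smaller rank, a contradiction.

### Choosing the gap

Put
$$b=4C+8,\qquad Z=2C(C^{2m}+1),\qquad E=12mZ(9L^2)^{2m+2},$$
and let $\mu_\nu(q)=\inf_kh_\nu(q,k)$. There is an exponential $a\ge b^2+s$ such that, with $A=Ea$:

- **(G1)** no $h(q,0)$ and no $\ell_\lambda(q)$ lies in $[-A,-a]$;
- **(G2)** no $\mu_\nu(q)$ with $|\nu|\le K$ lies in $(-a,-a+L]$.

To find it, put $a_i=(b^2+s)(3E)^i$ for $0\le i\le2m$. Condition (G1) concerns at most $2m$ finite numbers, so one of the disjoint intervals $[-2Ea_i,-a_i]$ contains none of them. Since $a_i\ge m(2K+1)L$, some $a\in[a_i,2a_i]$ also satisfies (G2).

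Put $N=3mZa$, so that $A=4N(9L^2)^{2m+2}$. Define
$$H=\{q:h(q,0)>-a\},\qquad S_\nu=\{q:\mu_\nu(q)\le-a\},\qquad R_\nu=\{q:\ell_\nu(q)\le-a\}.$$
The set $H$ is nonempty, and $S_\nu$ and $R_\nu$ grow with $\nu$. Call $r$ *$\nu$-low* if $r\notin H$ or $r\in R_\nu$.

**Lemma 8.** Let $|\nu|\le K$, $q\in S_\nu$ and $k>b$. There are $r\in S_\nu$ and $j$ with $|j-k|\le b$ such that
$$h_\nu(r,j)\ge h_\nu(q,k)+|j-k|-C,$$
and either $|j-k|=b$ or $r$ is $\nu$-low.

*Proof.* If $r\in S_\nu$ is not $\nu$-low, then $h_\nu(r,\cdot)$ attains its minimum at finitely many levels, none of which is $0$. Let $k^-(r)$ and $k^+(r)$ be the least and the greatest of them.

Move a point $(r,j)$, starting from $(q,k)$. Stop if $r$ is $\nu$-low or $|j-k|=b$. Otherwise take the step $(\delta,w,r')$ of $(r,j,k^+(r))$ if $j>k$, and of $(r,j,k^-(r))$ if $j\le k$. Then move to $(r',j+\delta)$. With $x=w-\nu\delta$,
$$h_\nu(r',j+\delta)\ge h_\nu(r,j)+x,\qquad \mu_\nu(r')\le h_\nu(r',k^\pm(r)+\delta)\le\mu_\nu(r)+x.\tag{9}$$
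By (G2), $r'\in S_\nu$. The quantity $h_\nu(r,j)-\mu_\nu(r)$ never decreases, and when it stays constant, $\rho$ decreases by (3). So no point repeats, and the process stops.

Any path of states decomposes into simple cycles and fewer than $m$ further steps. By (9), the sum of $x$ over each cycle is nonnegative. Hence the sum of $x$ up to the last visit to level $k$ is at least $-mL$. This proves the inequality if the final level $j$ equals $k$.

Suppose that $j>k$. After the step that leaves level $k$ for the last time, all steps use $k^+$. Consider a simple cycle of such steps, with sums $\bar x\ge0$ of $x$ and $\Delta$ of $\delta$.

- If $\bar x>0$, then $\bar x\ge\Delta$ by (6).
- If $\bar x=0$, the second chain in (9) consists of equalities along the cycle. So $k^+(r)+\delta\le k^+(r')$ at each step, and $\Delta\le0=\bar x$.

Thus the sum of $x-\delta$ after the last visit to level $k$ is at least $-mL$. The total sum of $x$ is at least $|j-k|-2mL\ge|j-k|-C$. The case $j<k$ is symmetric. ∎

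The next proof touches the graph of $h$ from above with a convex curve, as in the usual comparison arguments for viscosity solutions.

**Lemma 9.** For each $q\in H$ there is an integer $\lambda(q)\in[-K,K]$ such that
$$-a<h_{\lambda(q)}(q,k)\le C\qquad\text{for }0\le k\le N.$$

*Proof.* Say that $\nu$ is *violated at $n$* if $h(q,n)\ge(\nu-\frac12)n$ for some $q\in S_\nu$. Since $h(q,n)\le Kn$, the value $K+1$ is not violated at any $n\ge1$.

**Claim.** Suppose that $S_\nu$ and $R_\nu$ are constant for $\nu\in[\nu_1,\nu_2]\subseteq[-K,K]$. Suppose that $\nu_1$ is violated at $n$, where $4N\le n\le4N(9L^2)^{2m}$. Then $\nu_2+1$ is violated at some level in $[n,9L^2n]$.

To prove the claim, define $\varphi$ by
$$\varphi(0)=0,\qquad\varphi'(x)=\min\Bigl\{\nu_1-\tfrac34+\tfrac{x}{4n},\ \nu_2+\tfrac34\Bigr\}.$$
Then $\varphi(n)=(\nu_1-\frac58)n$, and $\varphi(x)\ge(\nu_2+\frac34)x-2nL^2$ for all $x\ge0$.

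Let $(q,k)$ maximize $h(q,k)-\varphi(k)$ over $q\in S_{\nu_1}$ and $0\le k\le9L^2n$. The maximum is at least $n/8$. If $k\ge8L^2n$, then $\varphi(k)\ge(\nu_2+\frac12)k$, so $\nu_2+1$ is violated at $k$.

Suppose instead that $k<8L^2n$. Since $h(q,k)-\varphi(k)\le Lk$ and $n\ge b^2>8Lb$, we have $k>b$. Choose an integer $\nu\in[\nu_1,\nu_2]$ with $|\nu-\varphi'(k)|\le\frac34$, and take $(r,j)$ from Lemma 8. Then $j\le9L^2n$. As $(j-k)^2/(8n)\le1$,
$$\varphi(j)\le\varphi(k)+\nu(j-k)+\tfrac34|j-k|+1.$$
Therefore
$$h(r,j)-\varphi(j)\ge h(q,k)-\varphi(k)+\tfrac14|j-k|-C-1.$$
Maximality excludes $|j-k|=b$, so $r$ is $\nu$-low. The right-hand side exceeds $C$, and $\varphi(j)\ge(\nu_1-1)j$. Hence $h_{\nu_1-1}(r,j)>C$.

If $r\notin H$, then (G1) gives $h_{\nu_1-1}(r,j)<-A+Lj\le0$, a contradiction. If $r\in R_\nu=R_{\nu_1}$, then (G1) gives $\ell_{\nu_1}(r)<-A$. But Lemma 5(i) gives
$$\ell_{\nu_1}(r)\ge h_{\nu_1}(r,j)-C>-j\ge-A,$$
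again a contradiction. This proves the claim.

The range $[-K,K]$ splits into at most $2m+1$ intervals on which $S_\nu$ and $R_\nu$ are constant. If some $\nu\in[-K,K]$ were violated at $4N$, then at most $2m+1$ applications of the claim would give a violation of $K+1$. So no $\nu\in[-K,K+1]$ is violated at $4N$.

Now let $q\in H$. By (P1), $q\notin S_{-K}$ and $q\in S_{K+1}$. Let $\lambda=\lambda(q)$ be the greatest integer with $q\notin S_\lambda$. This gives the lower bound.

Since $q\in S_{\lambda+1}$ and $\lambda+1$ is not violated at $4N$, we have $h_{\lambda+1}(q,4N)<-2N$. For $k\le N$ we have $h_{\lambda+1}(q,k)>-a-N$. The difference exceeds $N-a\ge C$, so Lemma 5(i) gives $h_\lambda(q,k)\le C$. ∎

We record a consequence. For $2a\le k\le N$ and $|\lambda|\le K$,
$$h_\lambda(r,k)\ge-a-3C\quad\Longrightarrow\quad r\in H,\ \ \lambda(r)\ge\lambda,\ \ h_\lambda(r,k)>-a.\tag{10}$$
Indeed, $r\notin H$ would give $h_\lambda(r,k)<-A+LN<-2a$, and $\lambda(r)<\lambda$ would give $h_\lambda(r,k)\le C-2a$. Both are impossible because $a>4C$.

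### Proof of Proposition 7

Suppose that $m!M_s>A$. We derive a contradiction, which suffices because $A$ is exponential.

**Step 1: an exact repetition.** Let $q\in H$ and $2a\le k\le N$. Then $h_{\lambda(q)-1}(q,k)>a>C$. By Lemma 5(i), $h_{\lambda(q)}(q,k)$ is less than $C$ below its running maximum over $[2a,k]$.

By Lemma 9, these running maxima increase fewer than $2ma$ times in total. So they are all constant on some block of $Z$ consecutive levels in $[2a,N]$. On that block, each $h_{\lambda(q)}(q,\cdot)$ takes at most $C$ values.

Apply the pigeonhole principle to $C^{2m}+1$ pairs of consecutive levels in the block, spaced $2C$ apart. We obtain $u\ge2a$ and $\pi\ge2C$, with $u+\pi+1\le N$, such that
$$h_{\lambda(q)}(q,k)=h_{\lambda(q)}(q,k+\pi)\qquad\text{for all }q\in H\text{ and }k\in\{u,u+1\}.\tag{11}$$

**Step 2: a run that stays near a line.** Choose $q\in H$ such that the point $(q,u+1)$ has least rank $\rho$. Put $\lambda=\lambda(q)$ and $X=h_\lambda$.

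Follow the run from $(q,u+1,u+1+\pi)$. Stop at the first time, after at least one step, at which the first point has level $u$ or $u+1$. This happens by (P3). The difference $X(\text{first})-X(\text{second})$ starts at $0$ and never decreases.

We claim that $X(\text{first})\ge-a-2C$ throughout. Otherwise consider the first triple at which this fails. There
$$-a-2C-L\le X(\text{first})<-a-2C,\qquad X(\text{second})\le X(\text{first}).$$
Between its two points $h_{\lambda+1}$ drops by at least $\pi\ge C+mL$. Apply Lemma 4, with $D=C$, to the profile restricted to levels $\ge u$. We obtain $(r,j,j')$ with $u\le j<j'$ and
$$X(r,j)\ge-a-3C,\qquad X(r,j')<-a-C.$$
Since $j\ge2a$, we have $h_{\lambda-1}(r,j)>C$. By Lemma 5(i), $X(r,i)>X(r,j)-C$ for all $i\ge j$. Each alternative of Lemma 4 is now impossible.

- Alternative (a) contradicts this last inequality.
- In (b), $j=u$ and $X(r,u)<X(r,j')+C<-a$. This contradicts (10).
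- In (c), $-a-4C\le\ell_\lambda(r)<-a$. This contradicts (G1).

The claim follows.

**Step 3: the rank decreases.** Let the run end at $(r,k,k+\pi)$, where $k\in\{u,u+1\}$. By (10), $r\in H$ and $\lambda(r)\ge\lambda$. By (11),
$$X(r,k)-X(r,k+\pi)=-(\lambda(r)-\lambda)\pi\le0.$$
So the difference never increased, and all inequalities (P2) along the run were equalities. By (3), $(r,k)$ has smaller rank than $(q,u+1)$. The choice of $q$ forces $k=u$.

Now follow the tight path of the game from the vertex $(r,s+uP)$, stopping if it reaches level $s+(u+1)P$. The rank decreases along it. It has at most $m(s+NP)$ moves, so $m!f$ changes by at most $K(s+N)$. Since $h(r,u)\ge-a-KN$, every vertex on it satisfies
$$m!(f-M_s)\ge-a-K(s+2N)>-A+KN.$$
As $m!M_s>A$, the path meets no vertex of value $0$. It therefore reaches level $s+(u+1)P$, in some state $r'$.

By (P1), $h(r',0)>-A$, so $r'\in H$ by (G1). But $(r',u+1)$ has smaller rank than $(q,u+1)$. This contradicts the choice of $q$. ∎

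## 5. Proof of Theorem 2

### The credit bound for reachability games

This uses the standard summaries of pushdown games [14, 10]. Ignore the energy for the moment.

For $X\subseteq Q$, let $\Phi_k(X)$ be the set of states from which Eve can force the following, starting at level $n+1>t$ and never exceeding level $n+k$: either Adam gets stuck above level $n$, or the play first visits level $n$ in $X$. This set does not depend on $n$, and $\Phi_0(X)=\emptyset$.

Given $X$ and $Y$, call a transition enabled above $t$ *acceptable* if it leads into $X$ with $\delta=-1$, into $Y$ with $\delta=0$, or into $\Phi_k(Y)$ with $\delta=1$. Then $\Phi_{k+1}(X)$ is the least $Y$ that contains every Eve state with an acceptable transition and every Adam state with only acceptable transitions.

So $\Phi_k$ determines $\Phi_{k+1}$, and this increasing sequence is constant from $k=m2^m$ on. By König's lemma, any strategy that forces the goal does so within some height $k$.

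Suppose now that $f(q,s)<\infty$. Then Eve can force Adam to get stuck. Induct on the attractor rank, replacing each excursion above level $s$ by one of height at most $m2^m$ with no new return states. This shows that she can do so without exceeding level $s+m2^m$. In that finite arena she needs at most $m(s+m2^m+1)$ moves. Hence
$$M_s\le Wm(s+m2^m+1).$$

Together with Propositions 6 and 7, this shows that $f$ is tame in both kinds of game.

### The algorithm

By (1), in a safety game $f(v)\le e$ holds if and only if some tame $g$ satisfies $g\ge\mathcal Bg$ and $g(v)\le e$. In a reachability game, $f(v)\ge e$ holds if and only if some tame $g$ satisfies $g\le\mathcal Bg$ and $g(v)\ge e$.

As in [5], we guess $g$ one level at a time. First guess exponential $n_0\ge t$ and $\pi$. Then guess the values of $g$ at levels $0,\dots,n_0+\pi+1$ and, from level $n_0$ on, their increments over one period. It suffices to store three consecutive levels, the levels $n_0$ and $n_0+1$, and the level that determines $g(v)$. At the end, check that the last two levels agree with the periodic continuation of levels $n_0$ and $n_0+1$.

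Up to level $n_0$, the inequality between $g$ and $\mathcal Bg$ is checked directly. For $n_0<n\le n_0+\pi$, it must hold at all levels $n+j\pi$. This is a Boolean combination of comparisons between affine functions of $j$ with exponential integer coefficients. Its truth value is constant beyond an exponential $j$, so it can be checked in polynomial space.

By Savitch's theorem and binary search, $f(v)$ is computable in polynomial space. It is infinite exactly when it exceeds the bound on finite values.

Finally, let $D$ be an exponential bound on some valid threshold and period. A candidate $(n_0,\pi)$ is valid if, for all $q$ and $n\ge n_0$, the values at levels $n$, $n+\pi$ and $n+2\pi$ are all infinite or form a finite arithmetic progression. It suffices to test $n\le n_0+3D$, because along a valid period finiteness is constant and the second difference is affine. We can therefore try all candidates in polynomial space. ∎

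The last paragraph applies to any tame function whose values are computable in polynomial space.

## 6. Proof of Theorem 1

### The net simulates the automaton

For each action $a$, let $G_a$ be the weighted graph of weak $a$-steps of $\mathcal N$. For $a=\tau$ it is the graph of $\tau$-transitions. Otherwise it consists of two copies of that graph joined by the $a$-transitions, with entries in the first copy and exits in the second.

If a node $x$ lies on a simple cycle of positive weight, let $\kappa(x)$ be the least counter value with which some such cycle can be executed from $x$. This number is exponential and computable in polynomial space.

We build a safety game whose level is the counter of $\mathcal A$ and whose energy is the counter of $\mathcal N$. At state $(p,q)$, Adam chooses a transition of $\mathcal A$, say with label $a$ and target $p'$. Eve then follows at most $|G_a|$ edges of $G_a$ from $q$, with the number of edges recorded in the state. She finishes in one of two ways.

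1. At an exit $q'$, she may move to $(p',q')$.
2. At a node $x$ where $\kappa(x)$ is defined and from which an exit $q'$ is reachable in $G_a$, she may pay $\kappa(x)$ and then take an $\omega$-transition to $(p',q')$.

Every outcome $(q',e')$ of this gadget is matched by a weak step to $q'$ with counter at least $e'$. In the second case, repeat the positive cycle sufficiently often.

Conversely, take a weak step and delete closed subwalks of nonpositive weight for as long as possible. The walk remains executable, and its final counter does not decrease. If it is now simple, Eve can follow it. Otherwise its first repeated node closes a simple positive cycle, and she can use the second option there.

Both $\leqq$ and Eve's winning region are upward closed in the counter of $\mathcal N$. So the value of the game at $((p,q),n)$ is $f_1((p,q),n)$. The game has polynomial size, and Theorem 2 applies.

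### The automaton simulates the net

A *pump* is a cycle of $d_u\ge1$ increments through a state $u$. It is entered only at $u$, and left only by a transition from $u$ to a state $u^+$ that does not change the counter.

**Lemma 10.** The weak $a$-steps of $\mathcal A$ are exactly the entry-to-exit runs of a one-counter gadget that is computable in polynomial time. Each cyclic strongly connected component of the gadget is a pump or consists only of decrements.

*Proof.* For this construction, split each incrementing zero test into a test and an increment, using an auxiliary state that is not an exit.

Write $p\,R\,p'$ if there is a $\tau$-run from $(p,0)$ to $(p',0)$ without zero tests. Write $p\,R_0\,p'$ if there is one with zero tests allowed. Both relations are computable in polynomial time by pushdown reachability [3].

Cut a $\tau$-run at its first visits to successively lower levels, down to its minimum, and then at its last visits to successively higher levels. It has the form
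$$(R\cdot\mathrm{dec})^*\ \cdot\ (R,\text{ or }R_0\text{ at level }0)\ \cdot\ (\mathrm{inc}\cdot R)^*.$$
Conversely, every executable sequence of this form gives a $\tau$-run. The first factor is a graph of decrements.

For the last factor we use Chrobak's theorem [4, 12]. The lengths of the walks between two nodes of a finite graph form a union of polynomially many progressions $c+d\mathbb N$, with $c,d\ge0$ polynomially bounded, and these are computable in polynomial time. Implement each progression by $c$ increments followed, if $d>0$, by a pump of length $d$.

For $a\ne\tau$, join two such gadgets by the $a$-transitions. ∎

Define a game $\mathcal G$ in which Eve now tries to refute simulation. At $(p,q)$ she chooses a transition $(q,a,w,q')$ of $\mathcal N$, with weight $w$. Adam then traverses the gadget for $a$ from $p$, with all weights $0$. The exit $p'$ leads to $(p',q')$.

Eve wins an infinite play if it eventually stays inside a gadget, which means inside a pump. This is a parity condition. The value $f$ of $\mathcal G$ agrees with $f_2$ on the states $(p,q)$. For a pump state $u$,
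$$f(u,n)=\sup_{j\ge0}f(u^+,n+jd_u).\tag{12}$$

**Cutting the pumps.** Let $U$ be the set of pairs $(u,i)$ with $u$ a pump state and $0\le i<d_u$. It has polynomial size.

For $c\ge1$ and $y:U\to\mathbb N\cup\{\infty\}$, define a reachability game $\mathcal G[c,y]$ on the same arena, with one change. When the play visits a pump state $u$ at a level $n\ge c$, it ends, and Eve wins if and only if her energy is at least $y(u,n\bmod d_u)$.

This is a game in the sense of Section 2. Guards send the play to a countdown that computes the residue. The play then subtracts the relevant entry of $y$ and moves to $\bot$, or moves to a stuck Eve state if that entry is infinite. The number $m'$ of states does not depend on $c$ or $y$, and we may take $t=c+1$.

Let $f_{c,y}$ be the value of this game, and put
$$\Psi_{c,y}(u,i)=\limsup_{j\to\infty}f_{c,y}(u^+,i+jd_u).$$
By Theorem 2, $f_{c,y}$ is computable in polynomial space. So is $\Psi_{c,y}$, by inspecting values and increments over $\pi d_u$ levels beyond the threshold.

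**Lemma 11.** On the vertices of $\mathcal G$:

(a) if $y\le\Psi_{c,y}$, then $f_{c,y}\le f$;

(b) if $D\in\mathbb N$ and $f(u,n)\le y(u,n\bmod d_u)+D$ for all pump states $u$ and all $n\ge c$, then $f\le f_{c,y}+D$.

*Proof.* (a) Adam maintains $e<f_{c,y}$. Suppose the play visits a pump state $u$ at a level $n\ge c$. Then $e<\Psi_{c,y}(u,n\bmod d_u)$, so $e<f_{c,y}(u^+,n+jd_u)$ for some $j\ge0$. He goes round the pump $j$ times and leaves it. He never gets stuck and never stays in a pump forever, so he wins $\mathcal G$.

(b) Eve follows a winning strategy of $\mathcal G[c,y]$ with $D$ extra units of energy. Either Adam gets stuck, or the play reaches a cut vertex $(u,n)$ with energy at least $f(u,n)$. ∎

**The value $f$ is tame.** We construct $c_k$, $D_k$ and $y_k:U\to\{0,\infty\}$ that satisfy the hypothesis of Lemma 11(b). Start with $c_0=1$, $D_0=0$ and $y_0\equiv\infty$. Write $g_k=f_{c_k,y_k}$.

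If $y_k\le\Psi_{c_k,y_k}$, stop. Otherwise choose $(u,i)$ with $y_k(u,i)=\infty$ and $\Psi_{c_k,y_k}(u,i)<\infty$, and put $c_{k+1}=c_k+1+2^{m'}$.

Consider the values $g_k(u^+,n)$ for $n\equiv i\pmod{d_u}$. They are eventually finite and bounded. By Lemma 3(a), they are finite for all such $n\ge c_{k+1}$. Since $g_k$ is tame, they have an exponential bound $D'$ on that range. By (12) and Lemma 11(b), $f(u,n)\le D_k+D'$ on the same range. So we may put $D_{k+1}=D_k+D'$ and obtain $y_{k+1}$ by changing the entry $(u,i)$ to $0$.

The construction stops after at most $|U|$ rounds. Every $c_k$ is at most $1+|U|(1+2^{m'})$, and $D_k$ does not occur in the games. So all the games have size bounded by one polynomial, and the final $D_k$ is exponential.

At the end, Lemma 11 gives $g_k\le f\le g_k+D_k$. Thus the finite values of $f$ are at most an exponential times $n+1$. By Proposition 6, $f$ is tame.

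**Computing $f$.** Let $c$ be an exponential upper bound on the periodicity threshold of $f$. By (12), the sequence $f(u,n+jd_u)$ is nonincreasing in $j$. For $n\ge c$, periodicity therefore makes it constant. Call this constant $y^*(u,n\bmod d_u)$. Its finite entries are exponential, and by (12),
$$y^*(u,i)=\limsup_{j\to\infty} f(u^+,i+jd_u).$$
Lemma 11(b) gives $f\le f_{c,y^*}$, and hence $y^*\le\Psi_{c,y^*}$. By Lemma 11(a),
$$f(v)=\max\{f_{c,y}(v):y\le\Psi_{c,y}\},$$
where it suffices to let $y$ range over vectors with exponential or infinite entries. These vectors have polynomial bit length, so they can be enumerated and tested in polynomial space.

Thus $f_2$ is computable in polynomial space. Its threshold and period are found as in Section 5. This completes the proof of Theorem 1. ∎

**Remark.** If the OCA also has binary updates, store its counter modulo the largest absolute update in the control state. This gives an ordinary OCA of exponential size with an isomorphic transition system. By Theorem 1 and the lower bound of [8], weak simulation in either direction is then EXPSPACE-complete.
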